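\documentclass[reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\ti}{\mathrm i}
\newcommand{\Gampq}{\Gamma_{\!p,q}}
\newcommand{\thp}{\theta_{p}}
\newcommand{\dup}{\textup{d}}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}
\newcommand{\ba}{\mathbf a}
\newcommand{\T}{\mathbb T}

\begin{document}

\title[Commutativity of $Q$-operators]
{A short proof that the $Q$-operators of the Ruijsenaars model commute}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Rains and Rosengren that the $Q$-operators of the elliptic Ruijsenaars model commute or, equivalently, of the integral transformation conjectured by Gadde, Rastelli, Razamat and Yan. We expand the commutator kernel around the non-interacting point $t=q$ and observe that it cannot have a first non-zero Taylor coefficient. Neither Macdonald polynomials nor known elliptic hypergeometric integrals are needed.
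\end{abstract}

\maketitle

\section{Introduction}

The Ruijsenaars model \cite{ru87} is an integrable quantum $n$-particle system, defined by difference operators that depend on an elliptic nome $p$, a step $q$ and a coupling parameter $t$. The kernel functions found in \cite{ru05} give rise to a one-parameter family of integral operators $Q_c$, known as $Q$-operators. Rains and Rosengren \cite{rr} proved that $[Q_c,Q_d]=0$ at the level of integral kernels. This settled a conjecture of Gadde et al.\ \cite{grry}, who had met the same integral identity as a prediction of $S$-duality. Earlier, van de Bult \cite{vdb} had treated the case $n=2$, and Belousov et al.\ \cite{b1} the hyperbolic limit.

The only proofs of the general case that we know of are the two in \cite{rr}, and each rests on a substantial theory. The first one diagonalizes $Q_c$ on a space of formal power series in $p$. It uses the elliptic Macdonald polynomials of Langmann, Noumi and Shiraishi \cite{lns}, the orthogonality and Cauchy identity for Macdonald polynomials, and the kernel function identities for the Ruijsenaars operators of all orders. The second one combines Rains's transformation between type $A$ integrals of different dimensions \cite{rains10} with a completeness argument for a family of test functions. The purpose of this note is to give a proof that uses only Cauchy's theorem, Laurent expansion and analytic continuation.

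Let us explain the idea for matrices. Suppose that $H(t)$ and $G(t)$ are holomorphic in $t$, that
$$HG=GH^{\mathrm T},$$
and that $H(t_0)$ is diagonal with distinct eigenvalues. The difference $G-G^{\mathrm T}$ solves the same equation. If it were not identically zero, its first non-zero Taylor coefficient at $t_0$ would commute with $H(t_0)$. That coefficient would then be both diagonal and antisymmetric, which is impossible. Hence, $G=G^{\mathrm T}$. Note that we never had to diagonalize $H(t)$ for $t\neq t_0$.

We will apply this argument with $H$ the first order Ruijsenaars operator and $G$ essentially the kernel of $Q_cQ_d$, so that transposition interchanges $c$ and $d$. The base point is $t_0=q$. It lies in the interior of the parameter domain, and there $H$ is conjugate to a sum of pure shifts, which acts diagonally on Laurent monomials.

The ingredients have several precedents. The matrix statement is a form of a theorem of Taussky and Zassenhaus \cite{tz}. The principle that a simple spectrum forces kernel functions to be diagonal is used by Gaiotto, Rastelli and Razamat \cite{grr} and underlies the first proof in \cite{rr}, which is the closest relative of ours. Both proofs in \cite{rr} also pass to lowest order coefficients, though in other expansion parameters. That the model is free at $t=q$ is well known, see e.g.\ \cite{ru09}. Expansion around this point was proposed by Razamat \cite{raz}, who takes $S$-duality as an input and uses it to compute eigenfunctions order by order. Our contribution is the observation that one coefficient of such an expansion suffices to prove the duality identity, with no construction of eigenfunctions.

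We state the theorem in \S \ref{ops} and prove it in \S \ref{prs}. The proof uses two standard properties of the first order Ruijsenaars operator, which are derived from scratch in the Appendix.

\section{Notation}

We always take $|p|,\,|q|<1$ and write
$$\thp(x)=\prod_{j=0}^\infty(1-p^jx)(1-p^{j+1}/x),\qquad
\Gampq(x)=\prod_{j,k=0}^\infty\frac{1-p^{j+1}q^{k+1}/x}{1-p^jq^kx},$$
with the abbreviation $\Gampq(x,y)=\Gampq(x)\Gampq(y)$. As a function of $(p,q,x)$, $\Gampq(x)$ is holomorphic for $0<|x|<1$ and $1/\Gampq(x)$ is holomorphic for $|x|>|pq|$. When $pq\neq 0$, the zeroes of $\thp$ are simple and located at $p^{\mathbb Z}$, and the products give
\begin{gather}
\label{tq}\thp(px)=\thp(1/x)=-\thp(x)/x,\\
\label{gq}\Gampq(qx)=\thp(x)\Gampq(x),\\
\label{gr}\frac1{\Gampq(qx,1/x)}=\theta_q(1/x),\qquad
\frac1{\Gampq(x,1/x)}=\thp(x)\theta_q(1/x).
\end{gather}

Vectors are multiplied and inverted coordinatewise. We put
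$$X=\{\bx\in\mathbb C^n;\,x_1\dotsm x_n=1\},\qquad
\T=\{\bx\in X;\,|x_1|=\dots=|x_n|=1\},$$
and let $\T'$ be the dense subset of $\T$ where the coordinates are distinct. On any translate $\ba\T$, the form
$$|\dup\bx|=\prod_{j=1}^{n-1}\frac{\dup x_j}{2\pi\ti x_j}$$
gives the translate of normalized Haar measure. By Cauchy's theorem, $\int_{\ba\T}f(\bx)\,|\dup\bx|$ does not change when $\ba$ moves continuously in $X$, as long as $f$ is holomorphic near $\ba\T$.

The Laurent monomials on $X\cong(\mathbb C\setminus\{0\})^{n-1}$ are $\bx^\lambda=x_1^{\lambda_1}\dotsm x_n^{\lambda_n}$, where $\lambda$ runs through
$$L=\mathbb Z^n/\mathbb Z(1,\dots,1).$$
For $\lambda\in\mathbb Z^n$, we write $|\lambda|=\lambda_1+\dots+\lambda_n$.

\section{$Q$-operators and the first Ruijsenaars operator}
\label{ops}

The weight function and the kernel functions of the model are
$$\Delta(\bx)=\prod_{1\leq i\neq j\leq n}\frac{\Gampq(tx_i/x_j)}{\Gampq(x_i/x_j)},\qquad
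K_c(\bx;\by)=\prod_{i,j=1}^n\frac{\Gampq(cx_iy_j)}{\Gampq(ctx_iy_j)}.$$
By \eqref{gr}, $\Delta$ is holomorphic near $\T$ when $0<|t|<1$. The function $K_c$ is holomorphic where
\begin{equation}\label{kh}|pq/t|<|cx_iy_j|<1,\qquad 1\leq i,j\leq n.\end{equation}
In both cases, this holds jointly in the variables and the parameters.

The $Q$-operators of \cite{rr} are
$$(Q_cf)(\by)=\int_{r\T}f(\bx)K_c(\by;\bx^{-1})\Delta(\bx)\,|\dup\bx|,\qquad r^n=y_1\dotsm y_n.$$
Relative to $\Delta(\bx)\,|\dup\bx|$, the product $Q_cQ_d$ has the integral kernel
\begin{equation}\label{kcd}K_{c,d}(\bx;\by)=\int_{r\T}K_d(\bx^{-1};\bz)K_c(\by;\bz^{-1})\Delta(\bz)\,|\dup\bz|.\end{equation}
The result that we will prove is \cite[Thm.\ 3.1]{rr}.

\begin{theorem}[Rains and Rosengren]\label{mt}
Let $|p|,\,|q|,\,|t|<1$ and $x_1\dotsm x_n=y_1\dotsm y_n=r^n$. If
\begin{equation}\label{xyc}|pq/t|<|cr/x_j|,\,|dr/x_j|,\,|cy_j/r|,\,|dy_j/r|<1,\qquad 1\leq j\leq n,\end{equation}
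then $K_{c,d}(\bx;\by)=K_{d,c}(\bx;\by)$.
\end{theorem}

The case $pq=0$ follows by continuity, so from now on $pq\neq0$. We need a single difference operator, namely, the first order Ruijsenaars operator in the center of mass frame. Fix $h$ with $h^n=q$ and let
$$\tau_i=h^{-1}(1,\dots,1,q,1,\dots,1)\in X,$$
with $q$ in position $i$. We define
$$(Df)(\bx)=\sum_{i=1}^nA_i(\bx)f(\tau_i\bx),\qquad
A_i(\bx)=\prod_{j\neq i}\frac{\thp(tx_i/x_j)}{\thp(x_i/x_j)}.$$
It will act on functions that are holomorphic on
$$\Omega=\{\bx\in X;\,|q|<|x_j|<|q|^{-1},\ 1\leq j\leq n\}.$$
This is a connected Reinhardt domain, invariant under inversion and permutations. It contains $\T$ and each $\tau_i\T$, so $Df$ is defined on $\T'$. Finally, we introduce the pairing
$$\langle f,g\rangle=\int_{\T}f(\bx)g(\bx^{-1})\Delta(\bx)\,|\dup\bx|,$$
which is symmetric since $\Delta(\bx^{-1})=\Delta(\bx)$.

The following two facts go back to Ruijsenaars \cite{ru87,ru05}. As we show in the Appendix, the first one is the residue theorem for an elliptic function and the second one is a shift of contour.

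\begin{lemma}\label{kl}
As meromorphic functions, $D_{\bx}K_c(\bx;\by)=D_{\by}K_c(\bx;\by)$.
\end{lemma}

\begin{lemma}\label{sl}
If $0<|t|<1$ and $f$, $g$ are holomorphic on $\Omega$, then $\langle Df,g\rangle=\langle f,Dg\rangle$.
\end{lemma}

\section{Proof of commutativity}
\label{prs}

The main step is to show that a kernel function for $D$ that is holomorphic at $t=q$ is automatically invariant under interchanging its two arguments.

\begin{proposition}\label{up}
Fix $p$ and $q$, with $q$ transcendental, and let $U\subseteq\mathbb C\setminus\{0\}$ be a connected open set containing $q$. Suppose that $G(\bx;\by;t)$ is holomorphic on $\Omega\times\Omega\times U$, is invariant under permutations of the $x_j$ and under permutations of the $y_j$, and satisfies
\begin{equation}\label{ke}D_{\bx}G=D_{\by}G,\qquad \bx,\,\by\in\T',\quad t\in U.\end{equation}
Then, $G(\bx;\by;t)=G(\by;\bx;t)$.
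\end{proposition}

\begin{proof}
If not, we can write
$$G(\bx;\by;t)-G(\by;\bx;t)=(t-q)^mF(\bx;\by;t),$$
where $m\geq 0$, $F$ is holomorphic and $F(\bx;\by;q)$ is not identically zero. Both terms on the left satisfy \eqref{ke}. Hence, so does $F$, first for $t\neq q$ and then, by continuity, for $t=q$.

By \eqref{tq}, the function
$$\delta(\bx)=\prod_{1\leq i<j\leq n}x_j\thp(x_i/x_j)$$
is antisymmetric. When $t=q$, we have
$$A_i(\bx)=h^{\binom n2}\frac{\delta(\tau_i\bx)}{\delta(\bx)};$$
this is clear for $i=1$ and follows for other $i$ by antisymmetry. Thus, the function $\Psi(\bx;\by)=\delta(\bx)\delta(\by)F(\bx;\by;q)$, which is holomorphic on $\Omega\times\Omega$ and not identically zero, satisfies
$$\sum_{i=1}^n\Psi(\tau_i\bx;\by)=\sum_{i=1}^n\Psi(\bx;\tau_i\by)$$
on $\T'\times\T'$, and hence on $\T\times\T$. In terms of the Laurent expansion $\Psi=\sum_{\lambda,\mu\in L}\Psi_{\lambda\mu}\bx^\lambda\by^\mu$, this says that
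$$\Psi_{\lambda\mu}\left(\sum_{i=1}^nh^{n\lambda_i-|\lambda|}-\sum_{i=1}^nh^{n\mu_i-|\mu|}\right)=0.$$

Choose $\lambda$ and $\mu$ with $\Psi_{\lambda\mu}\neq0$. Since $h$ is transcendental, the two sums have the same exponents up to order. That is, $\mu$ is a permutation of $\lambda$ as an element of $L$. As $\Psi$ is antisymmetric in the $y_j$, it follows that $\Psi_{\lambda\lambda}=\pm\Psi_{\lambda\mu}\neq0$. On the other hand, $\Psi(\by;\bx)=-\Psi(\bx;\by)$ gives $\Psi_{\lambda\lambda}=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mt}]
Rescaling $\bx$, $\by$ and $\bz$ in \eqref{kcd} by $r$, we may assume that $r=1$. Both sides of the identity are then holomorphic functions of $(p,q,t,c,d,\bx,\by)$ on the open subset of $(\mathbb C\setminus\{0\})^5\times X^2$ where the hypotheses hold. This set is connected, since it is defined by linear inequalities in the logarithms of the absolute values. It is therefore enough to consider the non-empty open subset where
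\begin{equation}\label{small}|q|^2<|t|<1,\qquad |p/q^3|<|c|,\,|d|<|q|^2,\qquad \bx,\,\by\in\Omega.\end{equation}
By continuity, we may also assume that $q$ is transcendental.

The conditions \eqref{small} imply \eqref{kh} for both $c$ and $d$, since $|pq/t|<|p/q|$ and $|q|^2<|x_iy_j|<|q|^{-2}$. Hence, with $p$, $q$, $c$, $d$ fixed and $U=\{t;\,|q|^2<|t|<1\}$, the functions $K_c$, $K_d$ and
$$G(\bx;\by;t)=\langle K_d(\bx;\cdot),K_c(\by;\cdot)\rangle$$
are holomorphic on $\Omega\times\Omega\times U$. They are invariant under permutations of the $x_j$ and of the $y_j$. For $\bx,\,\by\in\T'$, we apply Lemma \ref{kl}, Lemma \ref{sl} and again Lemma \ref{kl} to obtain
$$D_{\bx}G=\langle DK_d(\bx;\cdot),K_c(\by;\cdot)\rangle
=\langle K_d(\bx;\cdot),DK_c(\by;\cdot)\rangle=D_{\by}G,$$
where $D$ without a subscript acts on the variable marked by a dot. Proposition~\ref{up} and the symmetry of the pairing now give
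\[K_{c,d}(\bx;\by)=G(\bx^{-1};\by;t)=G(\by;\bx^{-1};t)
=\langle K_c(\bx^{-1};\cdot),K_d(\by;\cdot)\rangle=K_{d,c}(\bx;\by).\qedhere\]
\end{proof}

\section*{Appendix: Two properties of the Ruijsenaars operator}

The arguments below are the usual ones; compare \cite{kns} for the first and \cite[Appendix]{rr} for the second.

\begin{proof}[Proof of Lemma \ref{kl}]
Let $b=c/h$. By \eqref{gq},
$$D_{\bx}K_c(\bx;\by)=K_b(\bx;\by)\sum_{i=1}^nS_i(\bx;\by),\qquad
S_i(\bx;\by)=A_i(\bx)\prod_{j=1}^n\frac{\thp(bx_iy_j)}{\thp(btx_iy_j)}.$$
We must show that $\sum_iS_i(\bx;\by)=\sum_iS_i(\by;\bx)$, and may take all parameters generic. By \eqref{tq}, the function
$$\phi(w)=\prod_{j=1}^n\frac{\thp(tw/x_j)\thp(bwy_j)}{\thp(w/x_j)\thp(btwy_j)}$$
satisfies $\phi(pw)=\phi(w)$. Hence, the residues of $\phi(w)\,\dup w/w$ on $(\mathbb C\setminus\{0\})/p^{\mathbb Z}$ sum to zero. The poles are simple and located at $w=x_i$ and $w=1/(bty_i)$. With $C=\thp(t)/\thp'(1)\neq0$, the residue at $x_i$ is $CS_i(\bx;\by)$. The residue at $1/(bty_i)$ is
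$$\frac{\thp(1/t)}{\thp'(1)}\cdot\prod_{j\neq i}\frac{\thp(y_j/(ty_i))}{\thp(y_j/y_i)}\cdot
\prod_{j=1}^n\frac{\thp(1/(bx_jy_i))}{\thp(1/(btx_jy_i))}=-CS_i(\by;\bx),$$
since inverting the arguments by \eqref{tq} produces the three factors $-t^{-1}$, $t^{1-n}$ and $t^n$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{sl}]
By \eqref{gq}, the product $B_i=A_i\Delta$ equals
$$B_i(\bx)=\prod_{j\neq i}\frac{\Gampq(tqx_i/x_j,tx_j/x_i)}{\Gampq(qx_i/x_j,x_j/x_i)}
\prod_{\substack{j<k\\ j,k\neq i}}\frac{\Gampq(tx_j/x_k,tx_k/x_j)}{\Gampq(x_j/x_k,x_k/x_j)}.$$
The substitution $\bx\mapsto(\tau_i\bx)^{-1}$ interchanges the two arguments in each pair, so it leaves $B_i$ invariant.

Let $\ba_s\in X$ be obtained by raising the absolute values of the coordinates of $\tau_i$ to the power $-s$. As $s$ goes from $0$ to $1$, the torus $\ba_s\T$ moves from $\T$ to $\tau_i^{-1}\T$. For $\bx\in\ba_s\T$, both $\tau_i\bx$ and $\bx^{-1}$ belong to $\Omega$. Moreover, $|x_j/x_i|=|q|^s$ and $|x_j/x_k|=1$ for $j,\,k\neq i$, so all arguments in the numerator of $B_i$ have absolute value at most $|t|<1$. By \eqref{gr}, the denominator contributes no poles. We may therefore shift the contour and then make the substitution above, which gives
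\begin{align*}
\int_{\T}B_i(\bx)f(\tau_i\bx)g(\bx^{-1})\,|\dup\bx|
&=\int_{\tau_i^{-1}\T}B_i(\bx)f(\tau_i\bx)g(\bx^{-1})\,|\dup\bx|\\
&=\int_{\T}B_i(\bx)f(\bx^{-1})g(\tau_i\bx)\,|\dup\bx|.
\end{align*}
Summing over $i$, we obtain $\langle Df,g\rangle=\langle Dg,f\rangle=\langle f,Dg\rangle$.
\end{proof}

\end{document}
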